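\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{literaturetheorem}{Theorem}
\newcommand{\R}{\mathbb R}
\new\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Online Discrepancy in Every Norm\\ via Cheeger Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

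\begin{document}
\maketitle

\begin{abstract}
We determine how well random vectors can be balanced online when the error is measured in an arbitrary norm and one rule must serve all terminal times. The answer is the Cheeger constant $h$ of the unit ball, the least ratio of perimeter to volume among its subsets, computed in coordinates where the inputs have identity covariance. For Gaussian inputs, the optimal expected discrepancy always lies between absolute constant multiples of $h$. It equals $(\sqrt{\pi/8}+o(1))h$ whenever $h$ is large compared with the Euclidean Lipschitz constant of the norm. A deterministic rule attains this value by steering the signed sum toward a dilate of the Cheeger set.

\smallskip
Discrepancy $O(h)$ is also attainable for centered sub-exponential product inputs and for sub-Gaussian inputs with dependent coordinates, even if their laws depend on the past. Conversely, for independent inputs with bounded marginal densities and every $T\ge n$, with probability at least $1-2^{-T}$ every offline signing has a quarter of its prefix sums of norm $\Omega(h)$.

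\smallskip
The $O(\sqrt n)$ bounds of Bansal and Spencer (2020) and, for centered inputs, of Wengiel (2026) are the case of the cube. For the cube with Gaussian inputs, the optimal constant is $(\pi/2)^{3/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Vector balancing assigns signs $x_t\in\{\pm1\}$ to vectors $v_t\in\R^n$ so that the sums $d_T:=\sum_{t\le T}x_tv_t$ remain small. Once a norm is fixed, we call $\norm{d_T}$ the \emph{terminal discrepancy} at time $T$ and $\max_{t\le T}\norm{d_t}$ the \emph{prefix discrepancy}. An \emph{online rule} commits to $x_t$ as soon as $v_t$ appears. An offline signing may use the whole sequence.

Offline, Spencer's theorem \cite{Spe85} balances any $n$ vectors of $[-1,1]^n$ to within $O(\sqrt n)$ in the $\ell_\infty$-norm. Online, an opponent who sees the current sum can make it grow like $\sqrt T$. Random arrivals remove this growth. Bansal and Spencer \cite{BS20} gave one online rule that has terminal discrepancy $O(\sqrt n)$ at every time for uniform sign vectors. Wengiel extended this to unbounded entries.

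\begin{literaturetheorem}[{\cite[Theorem 1]{Wen26}}]
For every $n$ and $\sigma$ there is a deterministic online rule with the following property. If all input entries are independent, with variance one and $\psi_1$-norm at most $\sigma$, then
$\Prob(\norm{d_T}_\infty>C\sigma^4\sqrt n)\le\exp(-c\sigma^3\sqrt n)$ for every $T$.
\end{literaturetheorem}

Both results concern one norm and independent coordinates, and their proofs use potentials designed for the cube. They leave open what governs the problem in general. Given an input covariance and a norm, what is the smallest discrepancy that one rule can guarantee at all times?

\paragraph{Curvature and the horizon-independent scale.}
Suppose the inputs are standard Gaussian and the current sum lies outside a smooth convex set. Split the next input into its normal and tangential parts. The sign can always direct the normal part inward, which lowers the distance to the set by $\sqrt{2/\pi}$ on average. The tangential part raises the distance by about half the mean curvature, by which we mean the sum of the principal curvatures. A convex set should therefore trap the sum if its mean curvature stays below $2\sqrt{2/\pi}$.

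A cube fails this test at its edges and must be rounded. The best rounding of a convex body is a classical object, its Cheeger set. We show that this picture gives the exact answer.

\subsection{Main results}

Let $K$ be the unit ball of a norm $\norm\cdot$ on $\R^n$, and write $|\cdot|$ for the Euclidean norm. Put
\[
 h:=\inf_{A\subseteq K,\ \vol A>0}\frac{\Per A}{\vol A},\qquad
 b:=\max_{|y|\le1}\norm y,\qquad \omega:=h^{2/3}b^{1/3}.
\]
The perimeter counts the entire boundary of $A$, including any part on $\partial K$. The number $h$ is the \emph{Cheeger constant} of $K$. One always has $b\le\omega\le h$. For the $\ell_\infty$-norm, $b=1$ and $h=(\pi+o(1))\sqrt n$.

We state the results for inputs with identity covariance. A nonsingular covariance $\Sigma$ is covered by replacing $K$ with $\Sigma^{-1/2}K$. The letters $c,C$ denote positive absolute constants, which may change between occurrences. For independent standard Gaussian inputs, define
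\[
 \OPT:=\inf\ \sup_{T\ge1}\E\norm{d_T},
\]
where the infimum is over all randomized online rules.

\begin{theorem}[Gaussian inputs]\label{thm:gauss}
Let the inputs be independent standard Gaussian vectors, and let the norm be arbitrary.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is a deterministic online rule, depending only on $K$, such that for all $T\ge1$ and $r\ge0$,
\[
 \Prob\Bigl(\norm{d_T}>\sqrt{\pi/8}\,h+C\sqrt{hb}\,\bigl[\log(eh/b)+r\bigr]\Bigr)\le e^{-r}.
\]
\item If a randomized online rule satisfies $\Prob(\norm{d_T}\le R)\ge1-\varepsilon$ for all large $T$, then $R\ge(1-\varepsilon)\sqrt{\pi/8}\,h-C\omega$.
\item One has $ch\le\OPT\le Ch$ and
\[
 \bigl|\OPT-\sqrt{\pi/8}\,h\bigr|\le C\omega .
\]
\end{enumerate}
\end{theorem}

The relative error in (iii) is $O((b/h)^{1/3})$. By Lemma~\ref{lem:compare}, it tends to zero whenever $\E\norm{v_1}/b\to\infty$, that is, whenever the Dvoretzky dimension of the norm grows. The same lemma lets us replace $h$ by twice the square root of the first Dirichlet eigenvalue of $K$. This gives explicit constants.

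\begin{corollary}[Explicit constants]\label{cor:constants}
The optimal value for centered Gaussian inputs satisfies the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For the $\ell_\infty$-norm and any nonsingular covariance $\Sigma$,
\[
 \OPT\le(\pi/2)^{3/2}\sqrt{\tr\Sigma}+C(\tr\Sigma)^{1/3}\max_i\Sigma_{ii}^{1/6}.
\]
If $\Sigma$ is diagonal, the matching lower bound holds with an error of the same order. In particular, $\OPT=(\pi/2)^{3/2}\sqrt n+O(n^{1/3})$ for $\Sigma=I$.
\item For the Euclidean norm and $\Sigma=I$, $\OPT=\sqrt{\pi/8}\,n+O(n^{2/3})$.
\item For the operator norm and Hermitian $m\times m$ inputs with density proportional to $e^{-\tr X^2/2}$, $\OPT=(\pi/2)^{3/2}\sqrt{m^3/3}+O(m)$.
\end{enumerate}
\end{corollary}

\paragraph{Non-Gaussian inputs.}
The order $h$ is not special to the Gaussian law. Write $v\preceq Y$ if $\E\varphi(v)\le\E\varphi(Y)$ for every convex function $\varphi$. We say that $Y$ satisfies the Poincar\'e inequality with constant $\beta^2$ if $\Var\varphi(Y)\le\beta^2\E|\nabla\varphi(Y)|^2$ for all smooth $\varphi$.

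\begin{theorem}[General inputs]\label{thm:general}
Let $Y$ be a symmetric random vector with $\Cov Y\le\tau^2I$ that satisfies the Poincar\'e inequality with constant $\beta^2$. Let $\alpha>0$. Suppose that, conditionally on the past, each input almost surely satisfies
\[
 v_t\preceq Y,\qquad \E|\inp u{v_t}|\ge\alpha|u|\quad\text{for all }u\in\R^n.
\]
There is a deterministic online rule, depending only on $K$, $\alpha$, $\beta$, $\tau$ and the law of $Y$, such that for all $T\ge1$ and $r\ge0$,
\[
 \Prob\Bigl(\norm{d_T}>C\,\frac\beta\alpha\bigl[\tau h+\beta b(1+r)\bigr]\Bigr)\le e^{-r}.
\]
\end{theorem}

\begin{corollary}[Three input classes]\label{cor:classes}
Suppose that each input is centered with identity covariance, conditionally on the past. In each case below, a deterministic online rule meets the stated bound with probability at least $1-e^{-r}$, for all $T\ge1$ and $r\ge0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
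\item If the coordinates are conditionally independent with $\E e^{|v_t(i)|/\sigma}\le2$, then $\norm{d_T}\le C\sigma^4(h+br)$.
\item If conditionally $\E e^{\inp u{v_t}}\le e^{\sigma^2|u|^2/2}$ for all $u$, then $\norm{d_T}\le C\sigma^4(h+br)$. The coordinates may be dependent.
\item If the inputs are i.i.d.\ and log-concave with Poincar\'e constant $\beta^2$, then $\norm{d_T}\le C[\beta h+\beta^2b(1+r)]$. One may always take $\beta^2\le C\log(2n)$.
\end{enumerate}
\end{corollary}

\paragraph{Offline signings and optimality.}
The scale $h$ is already forced after $n$ arrivals, and knowledge of the future does not avoid it.

\begin{theorem}[Offline lower bound]\label{thm:offline}
Let the inputs be i.i.d., with $\Prob(|\inp u{v_1}|\le s)\le Ls$ for all unit vectors $u$ and all $s>0$. Let $T\ge n$. With probability at least $1-2^{-T}$, every choice of signs has $\norm{d_t}>ch/L$ for at least $T/4$ indices $t\le T$.
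\end{theorem}

Every centered log-concave law with identity covariance satisfies the hypothesis with $L=2$ \cite[Lemma 5.5]{LV07}. Hence Corollary~\ref{cor:classes}(iii) is tight for each such law, up to a factor depending only on its Poincar\'e constant. For Gaussian inputs, a union bound in Corollary~\ref{cor:classes}(ii) gives online prefix discrepancy $O(h+b\log T)$. Thus, in every norm and for $n\le T\le e^{h/b}$, the online and offline prefix discrepancies both have order $h$.

\paragraph{Scope.}
Our rules are defined by convex functions, but we make no claim about their running time. For the cube, the rules of \cite{BS20,Wen26} are efficient. The results of \cite{Wen26} also cover noncentered entries and sparse masks, and have better tail exponents in $\sigma$. We do not recover these refinements. Theorem~\ref{thm:gauss}(ii) concerns rules that work at all large times, not rules tuned to one known horizon.

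\subsection{Comparison with previous work}

Table~\ref{tab:comparison} lists the closest results on random arrivals.

\paragraph{General norms.}
Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS21} treated general norms for i.i.d.\ inputs, with losses polylogarithmic in the dimension and the horizon. The sub-Gaussian signings of Kulkarni, Reis and Rothvoss \cite{KRR24} and Aden-Ali \cite{Ade26} apply to every fixed sequence. For inputs of Euclidean length about $\sqrt n$, they give the scale $\sqrt n\,\E\norm g$ with $g$ standard Gaussian. This can be much larger than $h$. The ratio is of order $\sqrt{\log n}$ for the cube and approaches order $\sqrt n$ for norms dominated by one coordinate.

\paragraph{Densities on convex bodies.}
Smirnov and Vershynin \cite{SV26} keep a walk inside a convex body by discarding some of its steps, with the discarded fraction controlled by Fisher information. This is the closest precedent for a geometric quantity of our type. Altschuler and Tikhomirov \cite{AT26} and Hmadi \cite{Hma26} obtained full signings from such walks for the cube, and Hmadi also for uniformly smooth bodies. Their failure bounds grow with the horizon. We sign every vector, allow every norm, and prove matching lower bounds. Mean curvature also appears, as a flow, in the work of Guillen and Kobzar \cite{GK26} on adaptive opponents.

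\paragraph{Sharp constants.}
Fiedler, Jackson, Lacker and Niles-Weed \cite{FJLN26} identified the optimal Gaussian $\ell_\infty$-discrepancy, for a known horizon proportional to $n$, as the value of a mean-field control problem. Jo and Lee \cite{JL26} proved universality of that value. The stationary version of this control problem already suggests the number $(\pi/2)^{3/2}$, and we claim no priority for it. Our result holds at all horizons and needs no product structure.

\begin{table}[t]
\centering\small
\caption{Online guarantees for random arrivals. Dependence on tail parameters is omitted.}
\label{tab:comparison}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.33\textwidth}>{\raggedright\arraybackslash}X@{}}
\toprule
\textbf{Work}&\textbf{Inputs and norm}&\textbf{Guarantee}\\
\midrule
\cite{BS20}&Uniform signs; $\ell_\infty$&$O(\sqrt n)$ at every $T$\\ \addlinespace
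\cite{Wen26}&Sub-exponential products; $\ell_\infty$&$O(\sqrt n)$ at every $T$\\ \addlinespace
\cite{FJLN26,JL26}&I.i.d.\ entries; $\ell_\infty$&Exact limit for known $T=\Theta(n)$\\ \addlinespace
\cite{BJMSS21}&I.i.d.\ vectors; general norms&Polylogarithmic losses in $n$ and $T$\\
\midrule
\textbf{Theorem~\ref{thm:gauss}}&Gaussian; every covariance and norm&$\sqrt{\pi/8}\,h+O(\omega)$ at every $T$; matching lower bound\\ \addlinespace
\textbf{Corollary~\ref{cor:classes}}&Centered sub-exponential products or sub-Gaussian vectors; every norm&$O(h)$ at every $T$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Application to the symmetric binary perceptron}

The symmetric binary perceptron \cite{APZ19} with margin $\kappa$ asks for signs with $\norm{d_T}_\infty\le\kappa\sqrt T$, where the inputs are standard Gaussian. By \cite{Wen26}, one online rule solves it for all $\kappa$ and $T$ with $T/n\ge C\kappa^{-2}$. The order $\kappa^{-2}$ is necessary \cite{GKPX23}. We obtain the best constant.

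\begin{corollary}[Gaussian online perceptron]\label{cor:sbp}
Let $0<\varepsilon<1$. One deterministic online rule, depending only on $n$ and $\varepsilon$, succeeds with probability at least $1-C\varepsilon^{-1}e^{-c\varepsilon^2\sqrt n}$ whenever
\[
 T/n\ge(1+\varepsilon)^2\,\frac{\pi^3}{8}\,\kappa^{-2}.
\]
Conversely, suppose one online rule succeeds with probability at least $1-\varepsilon$ for all $\kappa$ and $T$ with $T/n\ge M\kappa^{-2}$. Then $M\ge(1-\varepsilon)^2\pi^3/8-Cn^{-1/6}$.
\end{corollary}

\section{Technical overview and preliminaries}

\paragraph{Upper bounds.}
The Gaussian rule chooses the sign that points toward the nearest point of a dilated Cheeger set, as in Blackwell's approachability strategy \cite{Bla56}. The curvature of this set is bounded everywhere, so the heat equation turns the heuristic above into an exact one-step inequality.

For other laws, the Hessian may vary along a step, and the heat equation is unavailable. We instead peel a dilated Cheeger set, repeatedly deleting the points from which a block of random steps is likely to leave. This is the usual construction of the core of a graph. Small perimeter implies that something survives. Concentration then makes the distance to the convex hull of the core a Lyapunov function.

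\paragraph{Lower bounds.}
The sharp bound studies the occupation measure of the signed sum, in the spirit of Donsker and Varadhan \cite{DV75}. After Gaussian smoothing, its density has Fisher information at most about $8/\pi$, and the Cheeger constant prevents such a density from living in a small dilate of $K$.

The offline bound is a union bound over signs, like the fresh-block argument of \cite{Wen26}. The new ingredient is that a small dilate of $K$ has an empty core. The peeling order then makes every step inside it unlikely in at least one direction of time.

\paragraph{Notation and cited results.}
Let $g$ be a standard Gaussian vector, $G$ a standard Gaussian scalar, and $a:=\E|G|=\sqrt{2/\pi}$. Thus $1/(2a)=\sqrt{\pi/8}$. Write $P_tF(y):=\E F(y+\sqrt t\,g)$. Distances are Euclidean, $\nu$ denotes an outer unit normal, and $\sgn0:=1$. The Cheeger constant of $RK$ is $h/R$. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ on $K$.

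We use the following results.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \cite{AC09} For a convex body $K$, the infimum defining $h$ is attained by a unique set $\Omega$, the \emph{Cheeger set}. It is convex and of class $C^{1,1}$. We take it to be closed.
\item \cite{BL97} If $Y$ satisfies the Poincar\'e inequality with constant $\beta^2$ and $\varphi$ is $(1/\beta)$-Lipschitz, then $\E e^{\varphi(Y)-\E\varphi(Y)}\le3$. The law with density $e^{-|t|}/2$ has Poincar\'e constant $4$.
\item \cite{vH25} If $\E e^{\inp uv}\le e^{\sigma^2|u|^2/2}$ for all $u$, then $v\preceq C\sigma g$.
\item \cite{Kla23} A log-concave law on $\R^n$ with identity covariance has Poincar\'e constant at most $C\log(2n)$.
\end{enumerate}
Facts (F3) and (F4) enter only in Corollary~\ref{cor:classes}(ii) and (iii). We also use that Poincar\'e inequalities tensorize, so their constants add under independent sums. Finally, if a nonnegative adapted process with deterministic start satisfies $\E[V_{t+1}\mid\text{past}]\le(1-\gamma)V_t+J$, with $0<\gamma\le1$, then iteration gives
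\begin{equation}\label{eq:recursion}
 \E V_T\le V_0+J/\gamma\qquad\text{for all }T.
\end{equation}

\section{Cheeger sets and cores}

By uniqueness, $\Omega$ is symmetric, so $0\in\Omega$. Consequently,
\begin{equation}\label{eq:normdist}
 \norm y\le R+b\dist(y,R\Omega).
\end{equation}
To see that $b\le h$, choose $u$ with $|u|=b$ and $|\inp uy|\le1$ on $K$. The vector field $\inp uy\,u/b$ has length at most one on $K$ and divergence $b$. The divergence theorem gives $b\vol\Omega\le\Per\Omega$.

\subsection{Curvature and heat flow}

\begin{lemma}[Curvature bound]\label{lem:heat}
The principal curvatures $\kappa_i\ge0$ of $\partial\Omega$ satisfy $\sum_i\kappa_i\le h$ almost everywhere. For $R,\theta>0$, the function $\Psi:=\cosh(\theta\dist(\cdot,R\Omega))$ is convex and satisfies
\[
 P_t\Psi\le e^{t(\theta^2+\theta h/R)/2}\,\Psi\qquad(t\ge0).
\]
\end{lemma}
\begin{proof}
Let $X$ be a smooth vector field with $\inp X\nu<0$ on $\partial\Omega$. For small $s>0$, the set $(\mathrm{id}+sX)\Omega$ lies in $\Omega$. The functional $\Per-h\vol$ is nonnegative on this set and vanishes on $\Omega$. Its first variation gives
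\[
 \int_{\partial\Omega}\Bigl(\sum_i\kappa_i-h\Bigr)\inp X\nu\ge0 .
\]
Since $\nu$ is continuous, $-\inp X\nu$ can uniformly approximate any positive continuous function on $\partial\Omega$. This proves the first claim.

Put $D:=\dist(\cdot,R\Omega)$. This function is convex, and so is $\Psi$. At almost every point outside $R\Omega$, we have $|\nabla D|=1$ and
\[
 \Delta D=\sum_i\frac{\kappa_i}{R+D\kappa_i}\le\frac hR,
\]
where the curvatures are taken at the corresponding point of $\partial\Omega$. If $\Pi$ is the nearest-point projection onto $R\Omega$, then $\nabla\Psi(y)=\theta\frac{\sinh\theta D}{D}(y-\Pi y)$, which is locally Lipschitz on $\R^n$. Hence, in the weak sense,
\[
 \Delta\Psi\le\theta^2\cosh\theta D+\frac{\theta h}R\sinh\theta D\le\Bigl(\theta^2+\frac{\theta h}R\Bigr)\Psi .
\]
All functions involved grow at most exponentially, so $\frac d{dt}P_t\Psi=\frac12P_t\Delta\Psi$. Integrating proves the second claim.
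\end{proof}

The next lemma compares $h$ with two other quantities. Its second part contains Cheeger's inequality \cite{Che70} and a converse.

\begin{lemma}[Gaussian mean and eigenvalue]\label{lem:compare}
One has
\[
 \E\norm g\le3\sqrt{hb},\qquad h\le2\sqrt\lambda\le h+14\sqrt{hb}.
\]
\end{lemma}
\begin{proof}
Put $D:=\dist(\cdot,\Omega)$. Lemma~\ref{lem:heat} with $R=1$ and $\theta=h$ gives $\E e^{hD(\sqrt t g)}\le2e^{th^2}$. By Jensen's inequality, $\E D(\sqrt tg)\le th+1/h$. Then \eqref{eq:normdist} gives $\sqrt t\,\E\norm g\le2+bht$. Take $t=1/(bh)$.

By the coarea formula, every nonnegative $\varphi\in W^{1,1}(\R^n)$ vanishing outside $RK$ satisfies
\begin{equation}\label{eq:coarea}
 \int|\nabla\varphi|\ge\frac hR\int\varphi .
\end{equation}
Applying this to the square of the first eigenfunction gives $h\le2\sqrt\lambda$.

For the converse, let $S(s):=\int_{\partial\Omega}\prod_i(1+s\kappa_i)$ be the area of $\{D=s\}$ for $s>0$. The curvature bound gives $0\le S'/S\le h$. Let $u:=S(D)^{-1/2}\sin(\pi D/\rho)$ on $\{0<D<\rho\}$ and $u:=0$ elsewhere. This Lipschitz function vanishes outside $(1+b\rho)K$. Moreover, $\int u^2=\rho/2$ and
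\[
 \int|\nabla u|^2=\int_0^\rho\Bigl(\frac\pi\rho\cos\frac{\pi s}\rho-\frac{S'}{2S}\sin\frac{\pi s}\rho\Bigr)^2ds
 \le\Bigl(\frac\pi\rho+\frac h2\Bigr)^2\frac\rho2 .
\]
By scaling, $2\sqrt\lambda\le(1+b\rho)(h+2\pi/\rho)$. Take $\rho=(hb)^{-1/2}$ and use $b\le h$.
\end{proof}

We also need a version of \eqref{eq:coarea} for densities without compact support.

\begin{lemma}[Densities with unbounded support]\label{lem:functional}
Let $f\in W^{1,1}(\R^n)$ be nonnegative with $\int f\le1$. For every $\eta>0$,
\[
 h\int\frac{f(y)}{\norm y+2\eta}\,dy\le\int|\nabla f|+\frac{2b}\eta .
\]
\end{lemma}
\begin{proof}
For $s>-\eta$, put $\chi_s(y):=\bigl(1-\bigl|\norm y-s\bigr|/\eta\bigr)_+$. This function vanishes outside $(s+\eta)K$, and $s+\eta\le\norm y+2\eta$ on its support. By \eqref{eq:coarea},
\[
 h\int\frac{f\chi_s}{\norm y+2\eta}\le\int\chi_s|\nabla f|+\int f|\nabla\chi_s| .
\]
For almost every $y$, we have $\int\chi_s(y)\,ds=\eta$ and $\int|\nabla\chi_s(y)|\,ds\le2b$. Integrate over $s$ and divide by $\eta$.
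\end{proof}

\subsection{Cores of a random walk}

Let $W$ be a symmetric random vector, $A_0$ a bounded Borel set, and $0<\delta<1$. Define
\begin{equation}\label{eq:peeling}
 A_{k+1}:=\{y\in A_k:\Prob(y+W\in A_k)\ge\delta\},\qquad A_\infty:=\bigcap_kA_k .
\end{equation}
We call $A_\infty$ the $\delta$-\emph{core} of $A_0$ for $W$. By monotone convergence,
\begin{equation}\label{eq:core}
 \Prob(y+W\in A_\infty)\ge\delta\qquad\text{for all }y\in A_\infty .
\end{equation}
The Cheeger constant determines when a core exists.

\begin{lemma}[Existence of cores]\label{lem:core}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\Cov W\le s^2I$ and $R\ge2sh$, then the $\frac14$-core of $R\Omega$ is nonempty.
\item If $\Prob(|\inp uW|\le s)\le Ls$ for all unit $u$ and all $s>0$, and $R<\delta^2h/(4L)$, then the $\delta$-core of $RK$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
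(i) Put $A_0:=R\Omega$ and $e(A):=\int_A\Prob(y+W\in A)\,dy$. The points of the convex set $A_0$ that leave it under translation by $z$ have volume at most $\frac12\int_{\partial A_0}|\inp\nu z|$. Since $\E|\inp\nu W|\le s$ and $\Per A_0=(h/R)\vol A_0$, we get $e(A_0)\ge\frac34\vol A_0$.

Let $B:=A_k\setminus A_{k+1}$. By symmetry of $W$,
\[
 e(A_k)-e(A_{k+1})\le2\int_B\Prob(y+W\in A_k)\,dy\le\tfrac12\vol B .
\]
Summing gives $\vol A_k\ge e(A_k)\ge\frac14\vol A_0$ for every $k$. Thus $A_\infty$ has positive volume.

(ii) Suppose the core is nonempty, and let $Q\subseteq RK$ be its closed convex hull. For $y\in Q$, put
\[
 \ell(y,w):=\max\{t\in[0,1]:y+tw\in Q\}.
\]
This function is concave and upper semicontinuous in $y$. By \eqref{eq:core}, $\E\ell(y,W)\ge\delta$ on the core. Concavity and the reverse Fatou lemma extend this inequality to all of $Q$. In particular, $Q$ is not contained in a hyperplane, since $W$ is almost surely transversal to any given hyperplane.

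Fix $w$. Boundary points with $\inp\nu w>0$ have $\ell=0$. Those with $\inp\nu w<0$ are the entry points of the chords of $Q$ in direction $w$. Integrating the chord lengths gives
\[
 \int_{\partial Q}|\inp{\nu(y)}w|\,\ell(y,w)\le\vol Q .
\]
On the other hand, with $s:=\delta/(2L)$, almost every boundary point satisfies
\[
 \E\bigl[|\inp{\nu(y)}W|\,\ell(y,W)\bigr]\ge s\bigl(\E\ell(y,W)-Ls\bigr)\ge\frac{\delta^2}{4L}.
\]
Hence $h/R\le\Per Q/\vol Q\le4L/\delta^2$, a contradiction.
\end{proof}

\section{Online discrepancy for Gaussian inputs}

Fix $0<\theta\le1/4$. Put $R:=h/(2a-4\theta)$, and note that
\begin{equation}\label{eq:radius}
 R\le(1+7\theta)\sqrt{\pi/8}\,h .
\end{equation}
Let $D:=\dist(\cdot,R\Omega)$, and let $\Pi$ be the nearest-point projection onto $R\Omega$. Put $\nu(y):=(y-\Pi y)/D(y)$ outside $R\Omega$ and $\nu(y):=e_1$ inside. The rule is
\begin{equation}\label{eq:rule}
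 x_t:=-\sgn\inp{\nu(d_{t-1})}{v_t}.
\end{equation}

\begin{proposition}[Gaussian drift]\label{prop:gauss}
For independent standard Gaussian inputs, the rule \eqref{eq:rule} satisfies
\[
 \Prob\bigl(\norm{d_T}>R+bs\bigr)\le C\theta^{-1}e^{-\theta s}\qquad(T\ge1,\ s\ge0).
\]
\end{proposition}
\begin{proof}
Let $\Psi:=\cosh(\theta D)$. Condition on the current state $d$, and write $\nu=\nu(d)$. The signed input has the law of $-|G|\nu+g_\perp$, where $g_\perp$ is an independent standard Gaussian vector on $\nu^\perp$.

Since $\Psi$ is convex, adding a further independent Gaussian along $\nu$ can only raise its expectation. Also $D(d-t\nu)\le|D(d)-t|$ for $t\ge0$. Lemma~\ref{lem:heat} therefore gives
\[
 \E\Psi(d+xv)\le\E P_1\Psi(d-|G|\nu)\le e^{(\theta^2+\theta h/R)/2}\,\E\cosh\bigl(\theta D(d)-\theta|G|\bigr).
\]
We use the identity $\cosh(p-q)=e^{-q}\cosh p+e^{-p}\sinh q$, together with
\[
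 \E e^{-\theta|G|}\le e^{-a\theta+\theta^2/2},\qquad \E\sinh(\theta|G|)\le C\theta .
\]
As $h/R=2a-4\theta$, the exponents add up to $-\theta^2$. Thus
\[
 \E\Psi(d+xv)\le e^{-\theta^2}\Psi(d)+C\theta .
\]
Since $\Psi(0)=1$, \eqref{eq:recursion} gives $\E\Psi(d_T)\le C/\theta$. Markov's inequality and \eqref{eq:normdist} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(i)]
Take $\theta:=\frac14\sqrt{b/h}$ and $s:=\theta^{-1}[\log(C/\theta)+r]$, and use \eqref{eq:radius}.
\end{proof}

\section{Online discrepancy for general inputs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Applying the hypotheses to linear functionals shows that $\alpha\le\beta$. Set
\[
 M:=3e^2,\qquad m:=\bigl\lceil(24M\beta/\alpha)^2\bigr\rceil,\qquad
 \theta:=\frac1{\beta\sqrt m},\qquad R:=2\tau\sqrt m\,h .
\]
Let $S_j$ be the sum of $j$ independent copies of $Y$.

\emph{A set that resists $m$ steps.}
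By Lemma~\ref{lem:core}(i), the $\frac14$-core of $R\Omega$ for $S_m$ is nonempty. It is symmetric, so its closed convex hull $Q\subseteq RK$ contains the origin. Put $D:=\dist(\cdot,Q)$ and $\Psi:=e^{\theta D}$. Both functions are convex.

Let $y$ be in the core and $Z:=\theta D(y+S_m)$. The sum $S_m$ has Poincar\'e constant at most $m\beta^2=\theta^{-2}$, so $\Var Z\le1$. By \eqref{eq:core}, $\Prob(Z=0)\ge1/4$, and hence $\E Z\le2$. Fact (F2) now gives $\E\Psi(y+S_m)\le M$. By convexity and continuity, this holds for every $y\in Q$. If $\Pi$ is the nearest-point projection onto $Q$, then $D(y+z)\le D(y)+D(\Pi y+z)$. Therefore
\begin{equation}\label{eq:mstep}
 \E\Psi(y+S_m)\le M\Psi(y)\qquad\text{for all }y\in\R^n .
\end{equation}

\emph{A potential for one step.}
Define the convex function
\[
 \Phi(y):=\frac1m\sum_{j=0}^{m-1}\E\Psi(y+S_j).
\]
By Jensen's inequality, the summands increase with $j$. Thus \eqref{eq:mstep} and telescoping give
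\begin{equation}\label{eq:onestep}
 \Psi\le\Phi\le M\Psi,\qquad \E\Phi(y+Y)-\Phi(y)\le\frac Mm\Phi(y).
\end{equation}
The rule chooses $x_t$ to minimize $\Phi(d_{t-1}+x_tv_t)$, with $x_t=1$ at ties.

\emph{Drift.}
Condition on the past. Let $d$ be the current state and $p$ a subgradient of $\Phi$ at $d$. The function $B(z):=\Phi(d+z)-\Phi(d)-\inp pz$ is convex and nonnegative. Comparing with the sign $-\sgn\inp pv$ gives
\[
 \Phi(d+xv)\le\Phi(d)-|\inp pv|+B(v)+B(-v).
\]
Since $v\preceq Y$ and $Y$ is symmetric, the last two terms have total expectation at most $2\E B(Y)$. By \eqref{eq:onestep},
\begin{equation}\label{eq:drift}
 \E\Phi(d+xv)\le\Bigl(1+\frac{2M}m\Bigr)\Phi(d)-\alpha|p| .
\end{equation}

Suppose $D(d)\ge4/\theta$. Move $d$ a distance $4/\theta$ toward $\Pi d$. At the new point, $\Phi$ is at most $Me^{-4}\Psi(d)\le\Phi(d)/2$. Hence $|p|\ge\theta\Phi(d)/8$. The choice of $m$ gives $\alpha\theta/8\ge3M/m$, so \eqref{eq:drift} is at most $(1-M/m)\Phi(d)$. If instead $D(d)<4/\theta$, then $\Phi(d)\le Me^4$. In both cases,
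\[
 \E\Phi(d+xv)\le\Bigl(1-\frac Mm\Bigr)\Phi(d)+\frac{3M^2e^4}m .
\]
By \eqref{eq:recursion}, $\E e^{\theta D(d_T)}\le\E\Phi(d_T)\le M+3Me^4$. Finally, $\norm{d_T}\le R+bD(d_T)$ and $\sqrt m\le C\beta/\alpha$. Markov's inequality proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Let $u$ be a unit vector and $Z:=\inp u{v_t}$. H\"older's inequality and $\E Z^2=1$ give $\E|Z|\ge(\E Z^4)^{-1/2}$. We may thus take $\alpha=c\sigma^{-2}$ in (i) and (ii), where necessarily $\sigma\ge1$, and $\alpha=c$ in (iii). It remains to choose $Y$.

In (i), let $\zeta$ have density $e^{-|t|}/2$. For each coordinate $X$ and all $t\ge0$,
\[
 \E(\pm X-t)_+\le2\sigma e^{-t/\sigma}\le2\sigma e^{-t/(4\sigma)}=\E(4\sigma\zeta-t)_+ .
\]
Both variables are centered, so $X\preceq4\sigma\zeta$. The convex order tensorizes. Let $Y$ have independent coordinates distributed as $4\sigma\zeta$; then $\beta,\tau\le C\sigma$ by (F2).

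In (ii), take $Y:=C\sigma g$ by (F3). In (iii), let $Y$ be the difference of two independent inputs. Then $v_t\preceq Y$ by Jensen's inequality, $\tau=\sqrt2$, and $Y$ has Poincar\'e constant at most $2\beta^2$. The last assertion is (F4).
\end{proof}

\section{Lower bounds, sharpness, and further questions}

\subsection{The sharp online lower bound}

A sign can exploit only the odd part of a test function. Write
\[
 \mathcal O\psi(y):=\tfrac12\E|\psi(y+g)-\psi(y-g)| .
\]
After smoothing, the odd part is nearly linear, which is where the constant $a$ enters.

\begin{lemma}[Odd part after smoothing]\label{lem:odd}
Let $F$ be smooth and bounded, with bounded gradient. For $s>0$,
\[
 \mathcal O(P_sF)\le\Bigl(a+\frac1s\Bigr)\bigl(P_{s+1}|\nabla F|^2\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Fix $y$. Put $q:=(s+1)^{-1/2}$ and $\Gamma^2:=P_{s+1}|\nabla F|^2(y)$. Expand $\varphi(z):=F(y+z/q)$ into its Hermite components $\varphi_k$ of degree $k$. Mehler's formula and Gaussian integration by parts give
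\[
 P_sF(y+z)=\sum_kq^k\varphi_k(z),\qquad \sum_kk\,\E\varphi_k(g)^2=\E|\nabla\varphi(g)|^2=\Gamma^2/q^2 .
\]
The odd part consists of the terms with odd $k$. The term $q\varphi_1(g)$ is a centered Gaussian of variance at most $\Gamma^2$, so its mean absolute value is at most $a\Gamma$. The terms with $k\ge3$ together have $L^2$-norm at most $q^2\Gamma\le\Gamma/s$.
\end{proof}

\begin{proposition}[Occupation bound]\label{prop:occupation}
For independent standard Gaussian inputs, every randomized online rule satisfies
\[
 \limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\E\frac h{\norm{d_t}+8\omega}\le2a+\frac{C\omega}h .
\]
\end{proposition}
\begin{proof}
Let $C_0$ be the space of continuous functions vanishing at infinity. Let $\rho_T$ be the average of the laws of $d_0,\dots,d_{T-1}$. Choose a subsequence that attains the upper limit and along which $\rho_T$ converges against $C_0$ to a measure $\rho$ of mass at most one. It suffices to bound $\int h/(\norm y+8\omega)\,d\rho$.

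\emph{Stationarity.}
Let $\psi\in C_0$. The next input is independent of $d_t$, and the minimum of two numbers is their mean minus half their absolute difference. Hence
\[
 \E\psi(d_{t+1})\ge\E(P_1\psi-\mathcal O\psi)(d_t).
\]
Both $P_1\psi$ and $\mathcal O\psi$ lie in $C_0$. Averaging over $t$ and passing to the limit gives
\begin{equation}\label{eq:stationary}
 \int(P_1\psi-\psi)\,d\rho\le\int\mathcal O\psi\,d\rho .
\end{equation}

\emph{Smoothing.}
Put $N:=h/\omega\ge1$. Let $S$ have density $N^{-1}e^{-(s-N)/N}$ on $[N,\infty)$. Let $U$ be uniform on $[0,1]$, with $S,U,g$ independent. The density of $S+1$ is at most $e^{1/N}$ times that of $S+U$.

Let $f$ be the density of the convolution of $\rho$ with the law of $\sqrt{S+U}\,g$. Since $S\ge1$, the function $f$ is smooth and lies in $C_0$, and its derivatives of all orders are bounded and integrable.

Let $F\in C_0$ be smooth with bounded first and second derivatives. Apply \eqref{eq:stationary} to $\psi:=\E P_SF$, where the expectation is over $S$. The heat equation gives $P_1\psi-\psi=\frac12\E P_{S+U}\Delta F$. On the right, use the triangle inequality, Lemma~\ref{lem:odd}, Cauchy--Schwarz, and the comparison of $S+1$ with $S+U$. We obtain
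\begin{equation}\label{eq:weakfisher}
 \frac12\int f\Delta F\le a_N\Bigl(\int f|\nabla F|^2\Bigr)^{1/2},\qquad a_N:=\Bigl(a+\frac1N\Bigr)e^{1/(2N)} .
\end{equation}

\emph{Fisher information.}
For $\delta>0$, take $F:=-\log(1+f/\delta)$ and $J:=\int|\nabla f|^2/(f+\delta)<\infty$. Integration by parts gives $\int f\Delta F=J$, while $\int f|\nabla F|^2\le J$. Thus \eqref{eq:weakfisher} implies $J\le4a_N^2$. Since $\int f\le1$, letting $\delta\to0$ and applying Cauchy--Schwarz gives
\[
 \int|\nabla f|\le2a_N\le2a+C/N .
\]

\emph{Conclusion.}
By Lemma~\ref{lem:compare} and the identity $Nhb=\omega^2$,
\[
 \E\bigl\lVert\sqrt{S+U}\,g\bigr\rVert\le3\sqrt{(2N+1)hb}\le6\omega .
\]
Jensen's inequality and Lemma~\ref{lem:functional} with $\eta=\omega$ now give
\[
 \int\frac h{\norm y+8\omega}\,d\rho\le h\int\frac{f(y)}{\norm y+2\omega}\,dy\le2a+\frac CN+\frac{2b}\omega .
\]
Since $b/\omega\le\omega/h=1/N$, this is the claim.
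\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(ii) and (iii)]
Under the hypothesis of (ii), the left side of Proposition~\ref{prop:occupation} is at least $(1-\varepsilon)h/(R+8\omega)$. Rearranging proves (ii).

If $\E\norm{d_T}\le R$ for all $T$, the same left side is at least $h/(R+8\omega)$ by Jensen's inequality. Hence $\OPT\ge\sqrt{\pi/8}\,h-C\omega$. Integrating the tail in (i) gives the reverse bound, because $\sqrt{hb}\log(eh/b)\le C\omega$. In particular, $\OPT\le Ch$.

Finally, $\OPT\ge\E\norm{v_1}\ge ab$. This gives $\OPT\ge ch$ when $h/b$ is below a sufficiently large absolute constant. Above that constant, the sharp lower bound gives it.
\end{proof}

\subsection{The offline lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Put $\delta:=2^{-21}$ and $R:=\delta^2h/(9L)$. Let $W$ be an input multiplied by an independent uniform sign. By Lemma~\ref{lem:core}(ii), the $\delta$-core of $A_0:=2RK$ is empty. Every $y\in A_0$ therefore has a finite \emph{rank}, the index $k$ with $y\in A_k\setminus A_{k+1}$ in \eqref{eq:peeling}.

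Call a step from $y$ to $y'$ an \emph{ascent} if both points lie in $A_0$ and the rank of $y'$ is at least that of $y$. From any given point, and for either fixed sign, the step $\pm v_1$ is an ascent with probability at most $2\delta$. Consider a walk with a deterministic start, fixed signs and at most $T$ independent inputs. A union bound over sets of steps shows that it has more than $T/4$ ascents with probability at most
\[
 q:=2^T(2\delta)^{T/4}=2^{-4T}.
\]

Fix signs $x_1,\dots,x_T$. Let $\mathcal E$ be the event that fewer than $T/4$ of $d_1,\dots,d_T$ lie outside $RK$. On $\mathcal E$, for every $z\in RK$, the path $z+d_t$ has more than $T/2$ steps with both endpoints in $A_0$. Each such step is an ascent either forward or backward in time. Thus one of the following holds.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The forward path from $z$ has more than $T/4$ ascents.
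\item For some $1\le s\le T$, the point $w:=z+d_s$ lies in $A_0$, and the backward path $w,\ w-x_sv_s,\ \dots,\ z$ has more than $T/4$ ascents.
\end{enumerate}
Integrate the probabilities of these events over $z\in RK$. Case (a) contributes at most $q\vol(RK)$. In case (b), fix $s$ and the inputs, and change variables from $z$ to $w$. For each fixed $w$, the backward path is a walk with a deterministic start and independent inputs. Hence each $s$ contributes at most $q\vol A_0=2^nq\vol(RK)$. Since $T\ge n$,
\[
 \Prob(\mathcal E)\le(1+T2^n)q\le4^Tq=4^{-T}.
\]
A union bound over the $2^T$ signings completes the proof.
\end{proof}

\subsection{Explicit constants}

\begin{proof}[Proof of Corollary~\ref{cor:constants}]
Theorem~\ref{thm:gauss} and Lemma~\ref{lem:compare} give $\OPT=\sqrt{\pi\lambda/2}+O(\omega)$.

In (i), the body is $\Sigma^{-1/2}[-1,1]^n$ and $b=\max_i\Sigma_{ii}^{1/2}$. Use the test function $u(\Sigma^{1/2}\,\cdot)$ with $u(y):=\prod_i\cos(\pi y_i/2)$. The integrals $\int\partial_iu\,\partial_ju$ over the cube vanish for $i\ne j$, so its Rayleigh quotient is $\pi^2\tr\Sigma/4$. If $\Sigma$ is diagonal, it is the first eigenfunction.

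In (ii), $b=1$ and $h=n$. Indeed, the ball itself has ratio $n$, and the divergence theorem for the field $y$ shows that no subset does better.

In (iii), $b=1$. On functions of the eigenvalues $y_1,\dots,y_m$, the Laplacian acts as $V^{-1}\sum_i\partial_i^2V$, where $V$ is the Vandermonde determinant. Put $\vartheta_i:=\pi(y_i+1)/2$. The determinant $\det[\sin(j\vartheta_i)]_{i,j\le m}$ is a nonzero constant multiple of
\[
 \prod_i\sin\vartheta_i\prod_{i<j}(\cos\vartheta_i-\cos\vartheta_j).
\]
Its quotient by $V$ is thus a smooth symmetric function that vanishes on the boundary of the operator-norm ball and nowhere inside. This quotient is the first eigenfunction, and $\lambda=\frac{\pi^2}4\sum_{j\le m}j^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sbp}]
For the cube, $b=1$ and $2\sqrt\lambda=\pi\sqrt n$. Lemma~\ref{lem:compare} gives $\pi\sqrt n-Cn^{1/4}\le h\le\pi\sqrt n$. Apply Proposition~\ref{prop:gauss} with $\theta=\varepsilon/14$ and $s=\varepsilon\sqrt n/2$. By \eqref{eq:radius}, $R+s\le(1+\varepsilon)(\pi/2)^{3/2}\sqrt n\le\kappa\sqrt T$.

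For the converse, take $\kappa=\sqrt{Mn/T}$ at each $T$. Then apply Theorem~\ref{thm:gauss}(ii) with $R=\sqrt{Mn}$ and $\omega\le Cn^{1/3}$.
\end{proof}

\subsection{Further questions}

\paragraph{Computation.}
The sharp rule needs the nearest-point projection onto the Cheeger set, for which we have no efficient procedure in general.

\begin{question}
Given a separation oracle for $K$, can Gaussian discrepancy $O(h)$ be attained at every time with polynomial work per arrival?
\end{question}

\paragraph{Known horizons.}
A rule that knows $T$ may let the intermediate sums grow. Neither Proposition~\ref{prop:occupation} nor Theorem~\ref{thm:offline} restricts its final sum.

\begin{question}
Which geometric quantity describes the optimal Gaussian terminal discrepancy at a long, known horizon in a general norm?
\end{question}

\paragraph{Other input laws.}
Some regularity of the inputs is necessary. The rare-activation law of \cite{Wen26} has identity covariance but online $\ell_\infty$-discrepancy of order $\sqrt n\log\log n$, which exceeds $h$. For log-concave inputs, our upper and lower bounds differ only through the Poincar\'e constant. An absolute bound on that constant, as asserted by the Kannan--Lov\'asz--Simonovits conjecture, makes them match. For discrete laws, Theorem~\ref{thm:offline} does not apply.

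\begin{question}
Is the horizon-independent online discrepancy of uniform sign vectors $\Omega(h)$ in every norm?
\end{question}

\end{document}
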